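\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\def\R{\mathbb{R}}

\begin{document}

\title{Octants are $7$-Fold and Linearly Cover-Decomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if finitely many translates of an octant cover a subset of the space $7$ times, then they can be split into two coverings. The best earlier constant was $9$. We also show that if they cover the set $Ck$ times, where $C$ is an absolute constant, then they can be split into $k$ coverings. This is optimal apart from the value of $C$, and the best earlier bound was $O(k^{5.09})$. Both bounds carry over to homothetic copies of a triangle.
\end{abstract}

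\medskip

\section{Introduction}
A family of sets in $\R^d$ is an {\em $m$-fold covering} of a set $S$ if each point of $S$ belongs to $m$ or more of its members. It {\em decomposes into $k$ coverings} if it has a partition into $k$ subfamilies, each of which covers $S$. By an {\em octant} we mean a translate of $\{(x,y,z): x\le 0,\ y\le 0,\ z\le 0\}$.\footnote{Open and closed octants cut out the same subsets from a finite point set, so our results hold for open octants and open triangles as well.}

\medskip

\noindent {\bf Definition.} Let $m_k$ be the least $m$ for which every $m$-fold covering of a subset of $\R^3$ by finitely many octants decomposes into $k$ coverings.

\medskip

Answering a question of Cardinal, Keszegh and P\'alv\"olgyi \cite{KP12} proved that $m_2\le 12$. Later they narrowed the range to $5\le m_2\le 9$ \cite{KP15}. Our first result lowers the upper bound by two (see Section \ref{sectwo} for the proof).

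\begin{thm}\label{twothm}
Every $7$-fold covering of a subset of $\R^3$ by finitely many octants decomposes into two coverings, i.e., $m_2\le 7$.
\end{thm}

For general $k$, the first bound on $m_k$ was doubly exponential \cite{KP14}. Cardinal, Knauer, Micek and Ueckerdt \cite{CKMU} found a polynomial bound whose degree depends on $m_2$; with $m_2\le 9$ it gives $m_k=O(k^{5.09})$. Linear growth was conjectured (see \cite{KP15,survey}). It was known in special cases, such as translates of a triangle \cite{GV} and colorings of points with respect to bottomless rectangles \cite{A13}. Our second result proves the conjecture for octants (see Section \ref{secmany}). As obviously $m_k\ge k$, it determines the order of magnitude of $m_k$.

\begin{thm}\label{manythm}
There is an absolute constant $C$ such that for every $k$, every $Ck$-fold covering of a subset of $\R^3$ by finitely many octants decomposes into $k$ coverings. One can take $C=10^{80}$.
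\end{thm}

As noted in \cite{KP12}, octants meet the plane $x+y+z=0$ in the (positively) homothetic copies of a triangle, and they meet the plane $x+y=0$ in the {\em bottomless rectangles}, that is, the sets of the form $[a,b]\times(-\infty,c]$. All triangles are affinely equivalent, so we get

\begin{cor}\label{cortri}
Suppose that a subset of the plane is covered $m$ times by finitely many homothetic copies of a triangle. If $m\ge 7$, then the covering decomposes into two coverings, and if $m\ge Ck$, then it decomposes into $k$ coverings. The latter also holds for coverings by finitely many bottomless rectangles.
\end{cor}

The earlier bound for $k$ coverings was $O(k^{5.09})$ even for bottomless rectangles, a case studied in detail in \cite{CKMPUV}. In Section \ref{secloc} we pass to infinite coverings in the usual way and obtain

\begin{cor}\label{corloc}
The bounds $7$ and $Ck$ also hold for locally finite coverings of the whole plane by homothetic copies of a triangle, and for arbitrary coverings of the whole plane by translates of an open triangle.
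\end{cor}

Write $W(v)$ for the octant with apex $v$. Since $q\in W(v)$ if and only if $-v\in W(-q)$, Theorems \ref{twothm} and \ref{manythm} are equivalent to the following two statements, and we prove them in this form.

\begin{thm}\label{twodual}
Every finite set in $\R^3$ has a two-coloring in which no octant with $7$ or more points is monochromatic.
\end{thm}

\begin{thm}\label{manydual}
Every finite set in $\R^3$ has a $k$-coloring in which each octant with $Ck$ or more points contains all $k$ colors.
\end{thm}

Placing the points on the plane $x+y+z=0$ gives one more corollary. Here the earlier bounds were $9$ and $O(k^{4.09})$ \cite{KPself,KP15}.

\begin{cor}
Given a triangle, every finite planar set has a two-coloring in which each homothetic copy of the triangle with at least $7$ points contains both colors, and a $k$-coloring in which each copy with at least $Ck$ points contains all $k$ colors.
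\end{cor}

The survey \cite{survey} describes the history of these problems and many related ones.

\section{Proof of Theorems \ref{twothm} and \ref{twodual}}\label{sectwo}
Throughout the paper we assume that no two of the points to be colored agree in any coordinate. This is no loss, even for multisets, since a subset cut out by an octant is still cut out by an octant after a small enough perturbation. A point $p$ {\em dominates} another point $q$ if $q\in W(p)$. A set is a {\em chain} if among any two of its points one dominates the other, and an {\em antichain} if none of its points dominates another.

It is enough to prove Theorem \ref{twodual} for an antichain $P$. Indeed, once the minimal points are colored, we can give every other point the color opposite to that of some minimal point which it dominates.

As in \cite{KP12}, we regard the $z$ coordinate as time. Let $p_1,\ldots,p_n$ be the projections of the points of $P$ to the $xy$ plane, in increasing order of $z$, and put $P_t=\{p_1,\ldots,p_t\}$. A {\em wedge} is a translate of $\{(x,y):x\le0,\ y\le 0\}$. We call a wedge $V$ {\em monochromatic at time $t$} if all points of $V\cap P_t$ have the same color. We need a two-coloring in which, for every $t$, such a wedge contains at most $6$ points of $P_t$.

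We describe the relative position of two points by the compass directions NW, NE, SW and SE. Two points are {\em incomparable} if one is NW from the other. In this case their {\em box} is the open axis-parallel rectangle that has them as opposite corners. As $P$ is an antichain, no point of $P_{t-1}$ is SW from $p_t$.

The proofs in \cite{KP12,KP15} build a forest whose edges join points of opposite colors, and its components can be colored independently. Our Steps (b) and (c) below are modeled on their operations. The new idea is that the points whose colors are still undecided will not be independent: we forbid certain triples of them to be monochromatic, and we decide only later which pair of such a triple receives opposite colors.

At time $t$ some points of $P_t$ will be {\em free}, and their set is denoted by $F_t$. The other points are {\em fixed}, and a fixed point never becomes free. The fixed points are partitioned into {\em cells}, each of which is a single point or a pair of incomparable points. A two-point cell is {\em exposed} if some wedge contains it and no other fixed point. Three free points form a {\em block} if some wedge meets $P_t$ in exactly these three points. A two-coloring of $F_t$ is {\em admissible} if no block is monochromatic.

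We maintain the following properties for every $t$.
\begin{enumerate}
\item No point of $P_t$ is SW from a free point.
\item The box of an exposed cell contains no free point.
\item Every admissible coloring of $F_t$ extends to a two-coloring of $P_t$ such that for every $j\le t$ the coloring of $F_j$ is admissible, and every wedge that is monochromatic at time $j$ meets at most one of the cells of time $j$.
\end{enumerate}

By Property 1 the free points are pairwise incomparable. If we list them from left to right, then a block consists of three consecutive ones. We call the middle point of a block {\em tight}, and the other two its {\em neighbors}.

\begin{claim}\label{basic}
Suppose that Properties 1 and 2 hold at time $t$.
\begin{itemize}
\item[(i)] A wedge that contains a tight point $f$ and another point of $P_t$ contains a neighbor of $f$.
\item[(ii)] If $K$ is a one-point cell or an exposed cell, then every free point is to the left of all points of $K$ or lower than all points of $K$.
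\end{itemize}
\end{claim}
\begin{proof}
(i) A point of $P_t$ outside the block of $f$ is higher than the left neighbor of $f$ or is to the right of the right neighbor of $f$. A wedge containing this point and $f$ contains the respective neighbor.

(ii) A free point violating the statement would be NE from a point of $K$ or would lie in the box of $K$.
\end{proof}

For $t=0$ there is nothing to check. Assume the properties at time $t-1$ and let $p=p_t$. List $F_{t-1}$ from left to right as $f_1,\ldots,f_r$. None of these points is SW from $p$. So there are indices $0\le a<b\le r+1$ such that $f_i$ is NW from $p$ for $i\le a$, NE from $p$ for $a<i<b$, and SE from $p$ for $i\ge b$. We say that the points $f_i$ with $a<i<b$ are {\em covered}. In what follows, the word tight refers to time $t-1$, and the nonexistent points $f_0$ and $f_{r+1}$ count as not tight.

Besides defining $F_t$ and the new cells, we give rules that turn any admissible coloring of $F_t$ into an admissible coloring of $F_{t-1}$, with the same colors on the common points. The latter is then extended to $P_{t-1}$ by induction. Thus in Property 3 only the wedges at time $j=t$ have to be examined. Points and cells that we do not mention keep their status.

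\medskip

\noindent{\bf Algorithm at time $t$}

\medskip

If $f_a$ is tight, then it becomes fixed and gets the color opposite to that of $f_{a-1}$. If $f_b$ is tight, then it becomes fixed and gets the color opposite to that of $f_{b+1}$. All other uncovered points of $F_{t-1}$ stay free.

This already takes care of the old blocks whose middle point $f_i$ is uncovered. By symmetry let $i\le a$. If the block contains $f_a$ and $f_a$ is tight, then it contains the oppositely colored points $f_{a-1}$ and $f_a$. Otherwise $i<a$ and its three points stay free. They are to the left of $p$, so they form a block at time $t$ too, and this block is not monochromatic.

Now we perform the first of the following four steps that applies.

\begin{description}
\item[Step (a)] {\em There is a covered point.}

The point $p$ becomes free and the covered points become fixed. Each newly fixed point, including $f_a$ and $f_b$ if they are tight, forms a one-point cell.

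First give all covered points the color opposite to that of $p$. Then for $i=a+1,\ldots,b-1$ in turn, {\em switch} the color of $f_i$ if $f_i$ is tight and its block is currently monochromatic. Two consecutive points cannot both be switched, so in the end every switched point differs from both of its neighbors. Consequently the block of a covered tight point $f_i$ is not monochromatic in the end: it is not monochromatic after the turn of $f_i$, and the only possible later change is a switch of $f_{i+1}$. So the coloring of $F_{t-1}$ is admissible.

Property 1 holds because the covered points are no longer free. A cell exposed at time $t$ was exposed at time $t-1$. If $p$ were in its box, then a covered point would contradict Claim \ref{basic}(ii). This gives Property 2.

For Property 3, let $V$ be monochromatic at time $t$. If $V$ contains no newly fixed point, then we are done by induction. Otherwise let $f_i\in V$ be newly fixed. We show that $V$ contains no other point of $P_{t-1}$. A wedge containing a covered point contains $p$, so every covered point in $V$ was switched. In particular $f_i$ is tight, and by Claim \ref{basic}(i) it suffices to show that its neighbors are not in $V$. If $f_i$ is covered, then they both have the other color. If $i=a$, then $f_{a-1}$ has the other color, while the covered point $f_{a+1}$ could be in $V$ only if it was switched, in which case it differs from $f_a$. The case $i=b$ is symmetric.

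\item[Step (b)] {\em No point is covered, and $f_a$ or $f_b$ is tight.}

Here $b=a+1$. By symmetry assume that $f_a$ is tight. Then $f_b$ exists and $p$ lies in the box of $f_a$ and $f_b$. The point $p$ becomes fixed and gets the color opposite to that of $f_b$. We create the cell $\{f_a,p\}$ and, if $f_b$ is tight, also the cell $\{f_b\}$. There is no new free point and the box of $f_a$ and $p$ contains no free point, so Properties 1 and 2 hold.

Let $V$ be monochromatic at time $t$. Suppose that it contains $f_a$ or $p$. Its top side is lower than $f_{a-1}$, as otherwise it would contain both $f_{a-1}$ and $f_a$. Its right side is to the left of $f_b$, as otherwise it would contain both $p$ and $f_b$. Since $f_{a-1},f_a,f_b$ was a block, we get $V\cap P_t\subseteq\{f_a,p\}$. Suppose next that $f_b$ is tight and $f_b\in V$. Then $f_a,p\notin V$ by what we have just seen, and $f_{b+1}\notin V$, so $V\cap P_t=\{f_b\}$ by Claim \ref{basic}(i). In the remaining case $V$ meets only old cells and we use induction.

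\item[Step (c)] {\em The previous steps do not apply, and $p$ lies in the box of an exposed cell $\{s,s'\}$, where $s$ is NW from $s'$.}

We put $F_t=F_{t-1}$ and replace this cell by $\{s,p\}$ and $\{s'\}$. After extending the coloring to $P_{t-1}$, we give $p$ the color opposite to that of $s'$. Property 1 holds as no point is covered, and Property 2 holds as the new box is inside the old one.

Let $V$ be monochromatic at time $t$. It cannot contain both $p$ and $s'$, so it cannot contain both $s$ and $s'$. Hence if $p\notin V$, then we are done by induction. Let $p\in V$, so that the right side of $V$ is to the left of $s'$. Suppose that $V$ contains a fixed point $q\notin\{s,p\}$. As $\{s,s'\}$ was exposed and $q$ is to the left of $s'$, the point $q$ is higher than $s$. But then $s\in V$, so $V$ met two cells at time $t-1$, a contradiction.

\item[Step (d)] {\em None of the previous steps applies.}

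We put $F_t=F_{t-1}\cup\{p\}$ and keep the cells. Property 1 holds as Step (a) does not apply, Property 2 holds as Step (c) does not apply, and Property 3 holds by induction.
\end{description}

After time $n$, color $F_n$ alternately from left to right. This is admissible, so we can extend it to $P_n$ according to Property 3.

\begin{claim}
In this coloring, a wedge $V$ that is monochromatic at time $t$ contains at most $6$ points of $P_t$.
\end{claim}
\begin{proof}
If $V$ contains no fixed point, then it contains at most $2$ points, since three consecutive free points of $V$ would form a monochromatic block.

Otherwise let $K$ be the set of fixed points in $V$. By Property 3, $K$ is a single point or an exposed cell. By Property 1 in the first case, and by Claim \ref{basic}(ii) in the second, every free point of $V$ is to the left of all points of $K$ or lower than all points of $K$. So these free points are covered by two wedges that lie in $V$ and contain no fixed point. Altogether $V$ contains at most $2+2+2$ points.
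\end{proof}

This completes the proof of Theorem \ref{twodual}.

\section{Proof of Theorems \ref{manythm} and \ref{manydual}}\label{secmany}
The plan is to use one part of the points to supply almost all colors to every large octant, and to leave the few remaining colors to the rest of the points. Each of the latter is moved to a position that dominates many points of the first part, where it can see which colors may still be needed. This costs a constant factor, but the number of colors that a point has to consider drops by a larger constant factor.

For the recursion we need a version of the problem with lists. Suppose that every point $p$ of a finite set $P$ has a finite list $L(p)$ of colors, and that $P$ is colored, not necessarily from the lists. An octant $V$ meeting $P$ {\em lacks} a color if this color is on the list of every point of $V\cap P$, but no point of $V\cap P$ has this color. For integers $\ell\ge\ell'\ge 0$, let $M(\ell,\ell')$ be the least positive integer $m$ with the following property (or $\infty$ if there is none):
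\begin{quote}
Every finite set in $\R^3$ with lists of size at most $\ell$ can be colored so that each octant with at least $m$ points lacks at most $\ell'$ colors.
\end{quote}
Clearly $M(0,0)=1$. Taking $\{1,\ldots,k\}$ as the list of every point, we see that it is enough to prove $M(k,0)\le 10^{80}k$.

We begin by supplying a small fraction of the colors. Coloring a sparse auxiliary graph greedily is a standard way of getting many different colors into every range, see, e.g., \cite{ACCLS}. Here we must also make sure that these colors lie on a common list.

\begin{lem}\label{greedy}
For every $\ell\ge 1$ we have $M(\ell,\lfloor 14\ell/15\rfloor)\le \ell$.
\end{lem}
\begin{proof}
Put $d=\lceil \ell/15\rceil-1$, so that $\ell\ge 15d+1$ and $\lfloor 14\ell/15\rfloor=\ell-d-1$. Call an octant {\em rich} if it contains exactly $2d+1$ points and their lists have at least $\ell-d$ colors in common. Suppose that an octant with at least $\ell$ points lacks at least $\ell-d$ colors. Shrinking it until it has $2d+1$ points, we get a rich octant that still lacks these colors. So it is enough to ensure that every rich octant lacks at most $\ell-d-1$ colors.

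For distinct points $p,q$ in a common rich octant, draw an arc from $p$ to $q$ if $q$ is smaller than $p$ in at least two coordinates. On the points of a rich octant these arcs form a tournament.

Let $p$ be a point of some rich octant. Consider its out-neighbors that are smaller than $p$ in both $x$ and $y$. If there are any, take the one with the largest $z$ coordinate. A rich octant containing this point and $p$ contains all of them. Hence there are at most $2d$ of them, and all but at most $|L(p)|-(\ell-d)$ colors of $L(p)$ are on all of their lists. The same holds for the other two pairs of coordinates. Therefore $p$ has at most $6d$ out-neighbors, and the set $L'(p)$ of colors that are on the lists of $p$ and of all its out-neighbors satisfies
$$|L'(p)|\ge |L(p)|-3\bigl(|L(p)|-\ell+d\bigr)\ge \ell-3d\ge 12d+1.$$
By the bound on the out-degrees, every subgraph has a vertex of degree at most $12d$. So we can greedily give each such $p$ a color from $L'(p)$ in such a way that adjacent points get different colors. Points in no rich octant are colored arbitrarily.

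In the tournament of a rich octant some point $q$ has at least $d$ in-neighbors. Together with $q$, they have at least $d+1$ different colors, all from $L(q)$. Thus the octant lacks at most $\ell-d-1$ colors.
\end{proof}

The next two claims are essentially due to Cardinal, Knauer, Micek and Ueckerdt \cite{CKMU}. We prove them in the form in which we need them. Call an octant {\em $\ell$-flat} if it contains no chain of $\ell$ points of $P$, and put $c=253$.

\begin{claim}\label{split}
For every $\ell\ge1$, every finite set $P$ has a partition $P=Q_0\cup Q_x\cup Q_y\cup Q_z$ such that each $\ell$-flat octant with $n\ge c\ell$ points contains at least $n/c$ points of each part.
\end{claim}
\begin{proof}
First let $P$ be an antichain, and color it red and blue by Theorem \ref{twodual}. Let $V$ be an octant with $r$ red points. Let the points of $V$ arrive in the plane as in Section \ref{sectwo}, and keep track of the maximal open wedges without a red point, allowing infinite coordinates for the apex. At the start there is one, the whole plane. When a red point arrives, each new maximal wedge has this point on its top side or on its right side, and there is at most one new wedge of each kind. So at most $2r+1$ wedges ever occur.

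A blue point dominates no red point, so on its arrival it lies in one of the current wedges, and we assign it to that wedge. The smallest octant containing the blue points assigned to one wedge contains no red point, so there are at most $6$ of them. Hence $V$ contains at most $r+6(2r+1)=13r+6$ points. The same holds with the colors exchanged. Splitting both color classes again, we get four parts such that an octant with $r$ points from one of the parts has at most $13(13r+6)+6=169r+84$ points.

A general $P$ is partitioned into antichains by repeatedly removing all minimal points. Split each antichain into four parts as above, and take the unions of the corresponding parts. An $\ell$-flat octant meets fewer than $\ell$ of the antichains. So if it has $n\ge c\ell$ points, $r$ of which are in a given part, then $n\le 169r+84\ell\le 169r+84n/c$, which gives $r\ge n/c$.
\end{proof}

\begin{claim}\label{chain}
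If the lists have size at most $\ell$, then any coloring can be modified so that no octant lacks a color that it did not lack before, and the octants that are not $\ell$-flat lack no color.
\end{claim}
\begin{proof}
Go through the points in increasing order of $z$. At the turn of $p$, call a color {\em useful} if it is on the list of every point of $W(p)\cap P$ and no point dominated by $p$ has it. If the color of $p$ is not useful but a useful color exists, then recolor $p$ with a useful color. No octant $V\ni p$ starts to lack the old color of $p$: if this color is on all lists in $V$, then, not being useful, it appears on a point dominated by $p$.

Now suppose that in the end $V$ lacks a color $\gamma$ and contains a chain $q_1,\ldots,q_\ell$, listed in increasing order. The points dominated by $q_i$ had their final colors at the turn of $q_i$, so $\gamma$ was useful then, and $q_i$ ended up with a useful color. Hence the colors of $q_1,\ldots,q_\ell$ are distinct and belong to $L(q_1)\setminus\{\gamma\}$, a set of size at most $\ell-1$. This is impossible.
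\end{proof}

The following lemma is the heart of the proof. It says that when two reductions of the list size are performed one after the other, their thresholds combine by taking a maximum rather than a product, at the cost of the absolute constant $A=10^8$.

\begin{lem}\label{lift}
If $\ell\ge\ell'\ge\ell''\ge0$ and $\ell\ge 1$, then
$$M(\ell,\ell'')\le A\cdot\max\{\ell,\ M(\ell,\ell'),\ M(\ell',\ell'')\}.$$
\end{lem}
\begin{proof}
Denote the maximum by $N$, which we may assume to be finite. Let $P$ have lists of size at most $\ell$, and partition it by Claim \ref{split}. Color $Q_0$ so that every octant with at least $N$ points of $Q_0$ lacks at most $\ell'$ colors with respect to $Q_0$.

Starting from a point $p\in Q_x$, move in the positive $x$ direction to the first position $p^*$ for which $W(p^*)$ contains at least $N$ points of $Q_0$. We allow $p^*=p$, and we call $p^*$ the {\em lift} of $p$. If there is no such position, then $p$ has no lift. The points of $Q_y$ and $Q_z$ are lifted in the same way in the $y$ and $z$ directions, respectively. Let the list of $p^*$ consist of the colors that $W(p^*)$ lacks with respect to $Q_0$.

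These lists have size at most $\ell'$. So we can color the multiset of lifts so that every octant with at least $N$ lifts lacks at most $\ell''$ colors with respect to the lifts. Give each point of $P\setminus Q_0$ the color of its lift, or any color if it has no lift.

Suppose that an octant $V$ contains at least $N$ lifts and lacks the color $\gamma$ with respect to $P$. If $p^*\in V$, then $W(p^*)\subseteq V$, so $\gamma$ is on the list of $p^*$. Also $p\in V$, so $\gamma$ is not the color of $p^*$. Thus $V$ lacks $\gamma$ with respect to the lifts too. It follows that $V$ lacks at most $\ell''$ colors with respect to $P$.

We will show that every $\ell$-flat octant $V$ with at least $AN$ points of $P$ contains at least $N$ lifts. Applying Claim \ref{chain} to our coloring then proves the lemma.

Put $n_0=c(2c+1)N$. Let $X$ consist of the $n_0$ points of $V\cap P$ with the smallest $x$ coordinates, and $Y$ of the $n_0$ points with the smallest $y$ coordinates. Let $X'$ and $Y'$ consist of the $cN$ points with the smallest $z$ coordinates in $X$ and in $Y$, respectively. Each of $X$, $Y$, $X\cap Y$, $X'$ and $Y'$ is cut out from $P$ by an octant inside $V$. Such an octant is $\ell$-flat, so Claim \ref{split} applies to it whenever it has at least $cN$ points.

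\smallskip

{\em Case 1: $|X\cap Y|\ge cN$.} Then $X\cap Y$ contains at least $N$ points of $Q_0$. Since $A\ge c\,(2c(2c+1)+1)$, the octant $V$ contains at least $2n_0+N$ points of $Q_z$, and at least $N$ of these are outside $X\cup Y$. Such a point is larger than all points of $X\cap Y$ in both $x$ and $y$. If we move it in the $z$ direction to the boundary of $V$, then it dominates all of $X\cap Y$. So it has a lift, and this lift is in $V$.

\smallskip

{\em Case 2: $|X\cap Y|<cN$.} By the symmetry between $x$ and $y$, we may assume that the largest $z$ coordinate in $X'$ is at most the largest $z$ coordinate in $Y'$. The set $X'$ contains at least $N$ points of $Q_0$. The set $Y$ contains at least $(2c+1)N$ points of $Q_y$, and at least $N$ of these are outside $X\cup Y'$. Such a point is larger than all points of $X'$ in $x$, because it is not in $X$, and also in $z$, because it is in $Y\setminus Y'$. If we move it in the $y$ direction to the boundary of $V$, then it dominates all of $X'$. So it has a lift, and this lift is in $V$.
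\end{proof}

We apply Lemma \ref{lift} in two stages. First we use it a constant number of times, until the lists shrink by a factor of at least $A$. From then on, each further application pays for itself.

\begin{claim}
For every $\ell\ge1$ we have $M(\ell,0)\le A^{10}\ell$.
\end{claim}
\begin{proof}
Let $g_0(\ell)=\lfloor 14\ell/15\rfloor$ and $g_{j+1}(\ell)=g_j(g_j(\ell))$. We first show that
$$M(\ell,g_j(\ell))\le A^j\ell\qquad\mbox{for all } \ell\ge 1 \mbox{ and } j\ge0.$$
For $j=0$ this is Lemma \ref{greedy}. To pass from $j$ to $j+1$, use Lemma \ref{lift} with $\ell'=g_j(\ell)$ and $\ell''=g_j(\ell')$. All three terms of the maximum are at most $A^j\ell$, also when $\ell'=0$.

Now we use induction on $\ell$. Let $\ell'=g_9(\ell)$, so that $\ell'\le(14/15)^{512}\ell\le \ell/A$. If $\ell'=0$, then $M(\ell,0)\le A^9\ell$. Otherwise Lemma \ref{lift} and the induction hypothesis give
\[
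M(\ell,0)\le A\cdot\max\{\ell,\ A^9\ell,\ A^{10}\ell'\}= A^{10}\ell.\qedhere
\]
\end{proof}

As $A^{10}=10^{80}$, Theorem \ref{manydual} follows.

\section{Coverings of the whole plane}\label{secloc}
Here we deduce Corollary \ref{corloc} by the compactness argument of \cite{KP12}. A covering is {\em locally finite} if each compact set meets finitely many of its members. Let $m=Ck$, or let $m=7$ and $k=2$.

Take a locally finite $m$-fold covering of the plane by homothetic copies of a triangle, and let $D_n$ be the closed disk of radius $n$ around the origin. Consider the $k$-colorings of the triangles meeting $D_n$ in which each color class covers $D_n$. There are finitely many of them, there is at least one by Corollary \ref{cortri}, and each restricts to such a coloring for $D_{n-1}$. By K\"onig's lemma we can choose one for every $n$ so that each extends the previous one. Their union is the required decomposition.

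Now take any $m$-fold covering of the plane by translates of an open triangle. By compactness, each closed square of the unit grid is covered $m$ times by a finite subfamily, all of whose members meet the square. The translates have the same diameter, so the union of these subfamilies is a locally finite $m$-fold covering. We decompose it and distribute the unused translates arbitrarily.\hfill$\Box$

\subsection*{Remarks}
Together with the lower bound of \cite{KP15}, Theorem \ref{twothm} leaves three possible values for $m_2$, namely $5$, $6$ and $7$.

We did not try to optimize $C$. For small $k$ it is better to substitute Theorem \ref{twothm} into the bound of \cite{CKMU}, which gives $m_k\le 7k^{1+\log_2 13}\le 7k^{4.71}$. The proof of Theorem \ref{manythm} depends on Theorem \ref{twothm} only through the value of $c$, and any finite bound on $m_2$ would give linearity.

Lemmas \ref{greedy} and \ref{lift} rely on the geometry of octants. They do not settle the general conjecture that $m_k$ grows linearly for every hereditary hypergraph family with finite $m_2$, for which see \cite{survey,P26}.

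\end{document}
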